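\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\X}{{\mathcal X}}
\newcommand{\A}{{\mathcal A}}
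\newcommand{\g}{{\mathcal G}}
\newcommand{\crys}{{\rm crys}}

\title{Frobenius coinvariants, the Brauer group and the
Tate-Shafarevich group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a regular scheme $\X$ which is proper and flat over a smooth
complete curve over a finite field, with smooth and geometrically
connected generic fiber $X$. By a theorem of Geisser, finiteness of the
Brauer group of $\X$ is equivalent to Tate's conjecture for divisors
on $X$ together with finiteness of the Tate-Shafarevich group of its
Albanese variety. We give a short proof of this theorem and of the
accompanying inequalities between coranks. The proof compares Frobenius
invariants and coinvariants in one short exact sequence of $l$-adic
cohomology groups, and needs no projectivity hypothesis.
\end{abstract}

\section{Introduction}
Let $K$ be a global field of characteristic $p$ with field of constants
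$k$, and $C$ the corresponding smooth complete curve. Fix a proper flat
morphism $f:\X\to C$ with $\X$ regular, and assume that its generic
fiber $X$ is smooth and geometrically connected. We write $A$ for the
Albanese variety of $X$, and $X^s$ for the base change of $X$ to a
separable closure of $K$. For each prime $l\neq p$ there is a cycle map
$$c_l:\Pic(X)\otimes\Z_l\to H^2(X^s,\Z_l(1))^{\Gal(K)},$$
and Tate's conjecture for divisors on $X$ predicts that its cokernel
is torsion.

When $X$ is a curve, Artin and Grothendieck \cite[\S 4]{brauerIII}
showed that finiteness of $\Br(\X)$ and of $\Sh(A)$ are equivalent.
Geisser \cite[Thm.\ 1.1]{geisser} extended this to all dimensions, and
our aim is to give a simple proof of his result.

\begin{theorem}[Geisser]\label{main}
The following statements are equivalent.

1) The group $\Br(\X)$ is finite.

2) The group $\Sh(A)$ is finite, and $\coker c_l$ is torsion for every
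$l\neq p$.

3) The group $\Sh(A)$ is finite, and $\coker c_l$ is torsion for some
$l\neq p$.
\end{theorem}

We also obtain the quantitative form of the theorem stated in loc.\ cit.
Denoting $l$-primary parts by $\{l\}$, we put
$$b_l=\corank\Br(\X)\{l\},\qquad s_l=\corank\Sh(A)\{l\},\qquad
t_l=\rank_{\Z_l}\coker c_l.$$

\begin{theorem}\label{coranks}
For every prime $l\neq p$ we have $\max(s_l,t_l)\leq b_l\leq s_l+t_l$.
\end{theorem}

As in \cite{geisser}, Theorem \ref{main} follows from this because
finiteness of either $\Br(\X)$ or $\Sh(A)$ can be tested at one prime,
see Section \ref{primes}. We do not treat the formula for the orders of
the groups which is also proved in \cite{geisser}.

Geisser works with the etale motivic cohomology of one-cycles. He uses
Poitou-Tate duality and a theorem of Saito-Sato \cite{saisa}, which he
first strengthens by means of results of Gabber and Kerz-Saito.
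A simpler proof for projective $\X$ was found by Qin \cite{qin}, and
extended to bases of higher dimension by Ertl-Keller-Qin \cite{ekq}.
Qin's main step is to show that, up to finite groups and $p$-torsion,
every Galois invariant class in $\Br(X^s)$ comes from $\X$. For this he
controls a differential in the Leray spectral sequence of $\Gm$ by
restricting to suitable curves on $X$, following
Colliot-Th\'el\`ene and Skorobogatov \cite{cts}, and he uses the theorem
of Artin-Grothendieck. Kahn \cite[Prop.\ 3]{kahn} obtains the
corresponding lifting of Tate classes from the hard Lefschetz theorem
and Deligne's decomposition of $Rf_*\Q_l$.

Our observation is that no lifting of invariant classes is needed.
Over an affine open subset of $C$, the geometric Leray spectral sequence
reduces to a short exact sequence
$$0\to L\to M\to W\to 0$$
of finite dimensional Frobenius modules. In each of the three terms, the
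divisor classes span a subspace of the invariants, of codimension
$s_l$, $b_l$ and $t_l$, respectively. Left exactness of invariants gives
$s_l\leq b_l\leq s_l+t_l$. Since invariants and coinvariants have the
same dimension, right exactness of coinvariants gives $t_l\leq b_l$,
once we know that divisor classes inject into the coinvariants of $M$.
Thus we need no motivic cohomology, global duality theorem, Lefschetz
theorem or $L$-function for Theorem \ref{coranks}, and the theorem of
Artin-Grothendieck is reproved rather than used.

The individual ingredients are known. Section \ref{finite} follows
Tate's method \cite[\S 5]{tate66}, which was applied to abelian varieties
by Schneider \cite{schneider}. Splitting off divisor classes by
numerical equivalence, and passing to open subsets by a weight argument,
are ideas found in \cite{tate94}, \cite[\S 7]{jannsen},
\cite[\S\S 2, 3]{kahn} and \cite[\S 3]{ekq}. The closest precedent for
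our last step is due to Ambrosi \cite{ambrosi}, who lifts Tate classes
from a generic fiber to the generalized eigenspace of Frobenius for the
eigenvalue $1$. Counting coinvariants is a quantitative version of this.

\medskip
{\bf Until Section \ref{primes}, $l$ is a fixed prime different from
$p$, and cohomology is etale cohomology.}
A bar denotes base change from $k$ to an algebraic closure $\bar k$, and
$F\in\Gal(k)$ is the geometric Frobenius. For an abelian group $B$ we
write $B[m]$ for the $m$-torsion, and
$V_lB=(\lim_n B[l^n])\otimes\Q$. If $B[l]$ is finite, then
$\corank B\{l\}=\dim V_lB$, and this is zero exactly when $B\{l\}$ is
finite.

\section{Etale cohomology over a finite field}\label{finite}
We write $V^F$ and $V_F$ for the kernel and cokernel of $F-1$ on a
module $V$. If $V$ is a finite dimensional $\Q_l$-vector space, then
they have the same dimension, and we put
$$e(V)=\dim V^F=\dim V_F.$$

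\begin{lemma}\label{kummer}
Let $Y$ be separated and of finite type over $k$, let $\g$ be $\Gm$ or
an abelian scheme over $Y$, and let $V_l\g$ be the lisse $\Q_l$-sheaf
defined by the $\g[l^n]$. Let $i\geq 0$, and assume that
$H^{i-1}(Y,\g)$ is finitely generated. Then $H^i(Y,\g)[l]$ is finite,
and
$$e(H^{i-1}(\bar Y,V_l\g))+e(H^i(\bar Y,V_l\g))
=\rank H^{i-1}(Y,\g)+\corank H^i(Y,\g)\{l\}.$$
\end{lemma}

\proof
The Hochschild-Serre spectral sequence and the Kummer sequence give
exact sequences
\begin{gather*}
0\to H^{i-1}(\bar Y,\g[l^n])_F\to H^i(Y,\g[l^n])\to
H^i(\bar Y,\g[l^n])^F\to 0,\\
0\to H^{i-1}(Y,\g)/l^n\to H^i(Y,\g[l^n])\to H^i(Y,\g)[l^n]\to 0.
\end{gather*}
The outer terms of the first sequence are finite, hence so are all six
groups, and the sequences stay exact in the limit over $n$. After
tensoring with $\Q$, they show that both sides of the formula equal
$\dim H^i(Y,V_l\g)$.
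\endproof

The scheme $\X$ is proper and geometrically connected over $k$, and it
is smooth because $k$ is perfect. The group $\NS(\bar\X)$ is finitely
generated, and a line bundle of degree zero on every curve of $\bar\X$
has torsion class in it \cite[Thm.\ 5.1, 4.6]{sga6}. The kernel of
$\Pic(\X)\to\NS(\bar\X)$ is contained in the finite group
$\Pic^0_{\X/k}(k)$, so $\Pic(\X)$ is finitely generated as well. Put
$$H=H^2(\bar\X,\Q_l(1)).$$

\begin{proposition}\label{proper}
The cycle map induces an injection $\Pic(\X)\otimes\Q_l\to H_F$, whose
cokernel has dimension $b_l$.
\end{proposition}

\proof
We apply Lemma \ref{kummer} to $\Gm$ on $\X$. For $i=1$ it gives
$e(H^1(\bar\X,\Q_l(1)))=0$, because $k^\times$ and $\Pic(\X)\{l\}$ are
finite. For $i=2$ it then gives
$$\dim H_F=\rank\Pic(\X)+b_l.$$
It remains to prove injectivity. Let $\Gamma$ be the normalization of an
integral closed curve in $\X$. Restriction followed by the trace,
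$$H\to H^2(\bar\Gamma,\Q_l(1))\to\Q_l,$$
is an $F$-invariant linear form, so it factors through $H_F$. It sends
the class of a line bundle to its degree on $\Gamma$. If a line bundle
on $\X$ has degree zero on every $\Gamma$, then it has degree zero on
every curve of $\bar\X$, since the components of $\bar\Gamma$ are
conjugate. By the facts just recalled, it is then torsion in $\Pic(\X)$.
Hence the degrees on the curves $\Gamma$ span the dual of
$\Pic(\X)\otimes\Q$, and therefore that of $\Pic(\X)\otimes\Q_l$.
\endproof

\section{The situation over an affine curve}
Choose a dense affine open subset $U\subset C$ such that
$\X_U=f^{-1}(U)$ is smooth over $U$ and $A$ extends to an abelian scheme
$\A$ over $U$. We set
$$M=H^2(\bar\X_U,\Q_l(1)),\qquad N=\Pic(X)\otimes\Q_l.$$

\subsection{Cohomology of the model}
The closed fibers of $\X_U\to U$ are smooth, and they are connected by
Zariski's connectedness theorem. So they are the only vertical prime
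divisors of $\X_U$, and the sequence
$$\Pic(U)\to\Pic(\X_U)\to\Pic(X)\to 0$$
is exact. As $U$ is an affine curve over a finite field, $\Pic(U)$ is
finite. Hence $N=\Pic(\X_U)\otimes\Q_l$, and we have a cycle map
$N\to M^F$.

\begin{proposition}\label{open}
The composition $N\to M^F\to M_F$ is injective, and its cokernel has
dimension $b_l$.
\end{proposition}

\proof
Let $Z$ be the reduced divisor $\X-\X_U$ and $Z^\circ$ its smooth locus.
The set $Z-Z^\circ$ has codimension at least two in $\X$, so by
semi-purity its removal does not change $H$. We obtain the Gysin sequence
$$H^0(\bar Z^\circ,\Q_l)\to H\to M\to H^1(\bar Z^\circ,\Q_l).$$
Since $Z^\circ$ is smooth, the last group has weights $\geq 1$
\cite[Cor.\ 3.3.5]{weilII}. Thus, if $I$ is the image of $H$ in $M$,
then $F-1$ is bijective on $M/I$, and $I_F\cong M_F$ by the snake lemma.
By right exactness of coinvariants, the lower row of the following
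commutative diagram is exact:
$$\begin{CD}
\Div_Z(\X)\otimes\Q_l@>>>\Pic(\X)\otimes\Q_l@>>>N@>>>0\\
@VVV@VVV@VVV\\
H^0(\bar Z^\circ,\Q_l)_F@>>>H_F@>>>M_F@>>>0.
\end{CD}$$
Here $\Div_Z(\X)$ is the group of divisors supported on $Z$, and the
upper row is exact because $\X$ is regular. The space
$H^0(\bar Z^\circ,\Q_l)$ is the permutation module on the irreducible
components of $\bar Z$. Its invariants are $\Div_Z(\X)\otimes\Q_l$, and
they map isomorphically to its coinvariants because $F$ acts with finite
order. So the left vertical map is bijective. The middle vertical map is
injective by Proposition \ref{proper}. It follows that the right
vertical map is injective with the same cokernel.
\endproof

From now on we regard $N$ as a subspace of $M^F$.

\subsection{Cohomology of the generic fiber}
The affine curve $\bar U$ has cohomological dimension at most one. The
Leray spectral sequence of $\bar\X_U\to\bar U$ therefore gives an exact
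sequence of Frobenius modules
\begin{equation}\label{leray}
0\to L\to M\stackrel{\pi}{\longrightarrow}W\to 0,
\end{equation}
where $L=H^1(\bar U,R^1f_*\Q_l(1))$ and $W=H^0(\bar U,R^2f_*\Q_l(1))$.

\begin{proposition}\label{generic}
1) The space $W^F/\pi(N)$ has dimension $t_l$.

2) The space $L^F/(N\cap L)$ has dimension $s_l$.
\end{proposition}

\proof
1) By smooth and proper base change, $R^if_*\Q_l(1)$ is lisse on $U$,
with geometric generic stalk $H^i(X^s,\Q_l(1))$. Hence
$W^F=H^2(X^s,\Q_l(1))^{\Gal(K)}$. Under this identification $\pi$ is
restriction to $X^s$, so $\pi|_N=c_l\otimes\Q$.

2) By the Mordell-Weil theorem, $\A(U)=A(K)$ is finitely generated, say
of rank $r$. We show that
$$\dim(N\cap L)=r,\qquad \dim L^F=r+s_l.$$
Recall that the Picard variety $(\Pic^0_{X/K})_{\rm red}$ is the dual
abelian variety $A^t$ \cite[\S 3]{fga}. In particular it is isogenous
to $A$.

The Kummer sequence shows that the cycle map of $X^s$ factors through an
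injection of $\NS(X^s)\otimes\Z_l$. So $N\cap L=\ker(c_l\otimes\Q)$ is
equal to $\Pic^0(X)\otimes\Q_l$, where $\Pic^0(X)$ is the kernel of
$\Pic(X)\to\NS(X^s)$. By the exact sequence
$$0\to\Pic(X)\to\Pic(X^s)^{\Gal(K)}\to\Br(K),$$
the group $\Pic^0(X)$ is a subgroup of $A^t(K)$ with torsion quotient,
and hence has rank $r$. This is the first equality.

The Kummer sequence also gives isomorphisms of Galois modules
$H^1(X^s,\Q_l(1))\cong V_lA^t\cong V_lA$. A lisse sheaf on $U$ is
determined by its generic stalk, so $L\cong H^1(\bar U,V_l\A)$. We apply
Lemma \ref{kummer} to $\A$. For $i=0$ it gives
$e(H^0(\bar U,V_l\A))=0$, and for $i=1$ it then gives
$$\dim L^F=r+\corank H^1(U,\A)\{l\}.$$
Finally, by \cite[II Lemma 5.5]{adt} there is an exact sequence
$$0\to\Sh(A)\{l\}\to H^1(U,\A)\{l\}\to
\bigoplus_{v\in C-U}H^1(K_v,A)\{l\},$$
with $K_v$ the completion of $K$ at $v$. By Tate's local duality
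\cite[I Cor.\ 3.4, Rem.\ 3.6]{adt}, the group $H^1(K_v,A)\{l\}$ is dual
to $\lim_n A^t(K_v)/l^n$. This is finite, because $A^t(K_v)$ has a
pro-$p$ subgroup of finite index. Hence $\Sh(A)[l]$ is finite and
$\corank H^1(U,\A)\{l\}=s_l$, which gives the second equality.
\endproof

\section{Proof of Theorem \ref{coranks}}
Since $\dim M^F=\dim M_F$, Proposition \ref{open} shows that both
$M^F/N$ and $M_F/N$ have dimension $b_l$.

Taking invariants in \eqref{leray}, we obtain an exact sequence
$$0\to L^F/(N\cap L)\to M^F/N\to W^F/\pi(N).$$
By Proposition \ref{generic} the three terms have dimensions $s_l$,
$b_l$ and $t_l$. Hence
$$s_l\leq b_l\leq s_l+t_l.$$

Taking coinvariants in \eqref{leray}, we see that $M_F/N$ surjects onto
the quotient of $W_F$ by the image of $\pi(N)$. Hence
$$b_l\geq\dim W_F-\dim\pi(N)=\dim W^F-\dim\pi(N)=t_l.$$
This completes the proof.\qed

\begin{remark}
The same count shows that $s_l+t_l-b_l$ is the rank of the boundary map
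$W^F\to L_F$ of \eqref{leray}. For projective $\X$, the lifting results
of Qin and Kahn mentioned in the introduction show that this map is
zero, so that $b_l=s_l+t_l$. This is the step which Theorems \ref{main}
and \ref{coranks} turn out not to require.
\end{remark}

\section{Passing to all primes}\label{primes}
We use the same two results as \cite[\S 5]{geisser}. Neither involves a
comparison of $\X$ with its generic fiber.
\begin{enumerate}
\itemsep0em
\item If $A$ is an abelian variety over $K$ and $\Sh(A)\{l\}$ is finite
for one prime $l$, then $\Sh(A)$ is finite (Kato-Trihan \cite{katri}).
\item If $\X$ is smooth, proper and geometrically connected over $k$,
and $\Br(\X)\{l\}$ is finite for one prime $l\neq p$, then $\Br(\X)$ is
finite (Tate \cite{tate66}, Milne \cite[Rem.\ 8.5]{milnevalues}).
\end{enumerate}

\subsubsection*{Proof of Theorem \ref{main}}
If $\Br(\X)$ is finite, then $b_l=0$ for all $l\neq p$, so $s_l=t_l=0$
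by Theorem \ref{coranks}. Thus every $\coker c_l$ is torsion, and
$\Sh(A)$ is finite by the first result above. This shows that 1) implies
2), and 2) clearly implies 3). If 3) holds, then $s_l=t_l=0$ for some
$l$, so $b_l=0$ by Theorem \ref{coranks}. Then $\Br(\X)$ is finite by
the second result.\qed

\subsubsection*{Models which are not projective}
The second result is usually stated for projective varieties. For
completeness we check that the argument of Tate and Milne applies to
proper ones. For projective $\X$, nothing below is needed.

Let $q=p^a$ be the order of $k$ and $\varphi$ the crystalline Frobenius.
We now allow $l=p$, in which case $H^2(\bar\X,\Q_l(1))$ denotes flat
cohomology. We need the following facts on smooth proper varieties.

(a) There is a monic polynomial $P\in\Z[\frac1p][T]$ which is the
characteristic polynomial of $F$ on $H^2(\bar\X,\Q_l(1))$ for all
$l\neq p$, and of $q^{-1}\varphi^a$ on $H^2_\crys(\X/W(k))\otimes\Q$.
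Moreover, $H^3(\bar\X,\Z_l)$ is torsion free for almost all $l$.
For projective varieties these are theorems of Deligne \cite{weilII},
Katz-Messing \cite{km} and Gabber \cite{gabber}. They extend to proper
varieties by de Jong's alterations \cite{dejong}, see \cite[\S 1]{suh}.

(b) The space $H^2(\bar\X,\Q_p(1))$ is the kernel of $\varphi-p$ on
$H^2_\crys(\bar\X/W(\bar k))\otimes\Q$ \cite[II Thm.\ 5.5]{illusie}.
On this kernel, $F$ agrees with the $W(\bar k)$-linear extension of
$q^{-1}\varphi^a$, and a $\Q_p$-basis of the kernel is linearly
independent over $W(\bar k)$. So the characteristic polynomial of $F$ on
$H^2(\bar\X,\Q_p(1))$ divides $P$.

(c) The group $\Br(\X)$ is torsion since $\X$ is regular, and
$\Br(\X)[l]$ is finite for all $l$. For $l\neq p$ the finiteness is part
of Lemma \ref{kummer}. For $l=p$ it follows from the exact sequence of
etale sheaves
$$0\to\Gm\stackrel{p}{\longrightarrow}\Gm\to\Omega^1_{\X,\rm closed}
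\to\Omega^1_\X\to 0$$
of \cite[III Prop.\ 4.14]{milneec}, because the last two sheaves have
finite cohomology groups.

(d) The kernel of $\Br(\X)\to\Br(\bar\X)$ is finite. Indeed, it embeds
into $H^1(k,\Pic(\bar\X))$, which by Lang's theorem embeds into the
finite group $H^1(k,\NS(\bar\X))$.

\medskip
Now assume that $b_{l_0}=0$ for some $l_0\neq p$, and let
$\rho=\rank\Pic(\X)$. For $l=l_0$, Proposition \ref{proper} gives
$$H=(\Pic(\X)\otimes\Q_l)\oplus(F-1)H.$$
Applying $F-1$, we see that $F-1$ is surjective, hence bijective, on the
second summand. Therefore $P=(T-1)^\rho Q$ with $Q\in\Z[\frac1p][T]$ and
$Q(1)\neq 0$. For every prime $l$, the Kummer sequence gives an exact
sequence
$$0\to\NS(\bar\X)\otimes\Q_l\to H^2(\bar\X,\Q_l(1))\to
V_l\Br(\bar\X)\to 0,$$
and the first term contains $\rho$ independent invariant classes. By (a)
and (b), $Q(F)$ annihilates $V_l\Br(\bar\X)$, so
$(V_l\Br(\bar\X))^F=0$. By (d) this implies $V_l\Br(\X)=0$, and by (c)
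the group $\Br(\X)\{l\}$ is finite for every $l$.

If $l\neq p$ and $H^3(\bar\X,\Z_l)$ is torsion free, then
$H^2(\bar\X,\Q_l/\Z_l(1))$ is divisible, and so is its quotient
$\Br(\bar\X)\{l\}$. The latter group is then a quotient of
$V_l\Br(\bar\X)$, so its invariants are annihilated by $Q(1)$. Since
$Q(1)$ is a unit in $\Z_l$ for almost all $l$, we get
$\Br(\bar\X)\{l\}^F=0$ for almost all $l$. By (d) again,
$\Br(\X)\{l\}=0$ for almost all $l$, and $\Br(\X)$ is finite.\qed

\end{document}
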